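\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sumprim}{\sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\ q)}}
\newcommand{\ct}[1]{\textbf{\cite{#1}}}

\begin{document}
\title[The fourth moment of Dirichlet $L$-functions]{A short proof of the fourth moment formula for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bui and Heath-Brown on the mean of $|L(\frac12+it,\chi)|^4$ over $0\le t\le T$ and primitive $\chi$ modulo $q$, and remove one of its two error terms. The argument needs no bounds for shifted divisor sums and no Mellin transforms.
\end{abstract}
\maketitle

\section{Introduction}

The fourth moment of $L(\frac12,\chi)$ over the primitive characters modulo $q$ was evaluated by Heath-Brown \ct{HB} when $q$ has few prime factors, and by Soundararajan \ct{S} in general. Young \ct{Y} obtained a power saving for prime $q$. Here we are concerned with the hybrid moment
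\[
M(q,T)=\sumprim\int_0^T|L(\tfrac12+it,\chi)|^4\,dt,
\]
in which the star restricts the sum to the $\varphi^*(q)$ primitive characters. Let $\omega(q)$ count the distinct primes dividing $q$, and put
\[
C(q)=\frac1{2\pi^2}\prod_{p|q}\frac{(1-p^{-1})^3}{1+p^{-1}}.
\]

Montgomery \ct{M} showed that $M(q,T)\ll\varphi(q)T(\log qT)^4$ for $q,T\ge2$. Rane \ct{Rane} found the leading term, but his error term carries a factor $2^{\omega(q)}$, and is too large for some moduli. Bui and Heath-Brown \ct{BHB} overcame this by proving that
\begin{equation}\label{old}
M(q,T)=\bigg(1+O\bigg(\frac{\omega(q)}{\log q}\sqrt{\frac q{\varphi(q)}}\bigg)\bigg)C(q)\varphi^*(q)T(\log qT)^4+O\big(qT(\log qT)^{7/2}\big)
\end{equation}
for $q,T\ge2$. They use a smoothed approximate functional equation, and control its off-diagonal terms through the bounds of \ct{HB} and \ct{S} for sums such as $\sum d(n)d(n+kl)$. Wu \ct{W} has since obtained the lower order terms and a power saving, by a much longer argument which draws on spectral theory and on bilinear forms in Kloosterman sums.

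Our purpose is to give a simple proof of \eqref{old}. It shows that the first error term may be omitted.

\begin{theo}
For $q,T\ge2$ we have
\[
M(q,T)=C(q)\varphi^*(q)T(\log qT)^4+O\big(qT(\log qT)^{7/2}\big),
\]
with an absolute implied constant.
\end{theo}

The tools are the functional equation and the mean value theorem for Dirichlet polynomials. We subtract from $|L|^2$ the two sums which ought to approximate it, and never derive a formula for the remainder $H$. Instead we observe that $H$ is real on the critical line. Its mean square is therefore the integral of the analytic function $H^2$, and this can be moved to a line where the Dirichlet series converges absolutely. Secondly, we detect primitive characters by a truncated inclusion-exclusion, so that $2^{\omega(q)}$ never appears.

In method, the closest earlier work is that of Ramachandra \ct{R1}, \ct{R2}. His proof of Ingham's fourth moment formula uses the same two sums, applies the theorem of Montgomery and Vaughan \ct{MV} to them, and bounds their cross term by moving the contour. We follow him in these respects. His remainder, however, is made up of several sums and Mellin integrals, each needing its own estimate. Shortening the main sum, and bounding the discarded piece over all characters, is Soundararajan's device \ct{S}, also used in \ct{BHB}. The truncated inclusion-exclusion is Brun's pure sieve. Normalizing an $L$-function to be real on the critical line goes back to Hardy, though we have not seen it used to bound the remainder in this way.

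\begin{rem}
If $q\not\equiv2\pmod4$, so that primitive characters exist, then $C(q)\varphi^*(q)\gg q(\varphi(q)/q)^6$. The relative error in Theorem 1 is thus $O((\log\log3q)^6(\log qT)^{-1/2})$. The saving recorded in \ct{BHB} for general $q$ is $(\log\log q)^{-1/2}$.
\end{rem}

\begin{rem}
The integration over $t$ is essential to our argument. We do not recover the result of \ct{S} at the central point, or the extension of \eqref{old} to $T\to0$ which is mentioned in a remark in \ct{BHB}.
\end{rem}

\section{Auxiliary lemmas}

All implied constants are absolute, and we write $s=\sigma+it$ and $\tau=|t|+2$. For a primitive character $\chi$ modulo $q\ge2$, the function $L(s,\chi)$ is entire and has polynomial growth in vertical strips. It satisfies $L(s,\chi)=X(s,\chi)L(1-s,\overline\chi)$, where
\[
X(s,\chi)=\epsilon(\chi)\Big(\frac q\pi\Big)^{1/2-s}\,\frac{\Gamma((1-s+\mathfrak a)/2)}{\Gamma((s+\mathfrak a)/2)},
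\]
with $|\epsilon(\chi)|=1$, and with $\mathfrak a\in\{0,1\}$ given by $\chi(-1)=(-1)^{\mathfrak a}$. In the strip $0<\sigma<2$ the function $X^{-1}$ is holomorphic, while $X$ has at most a simple pole at $s=1$. We have $|X|=1$ on $\sigma=\frac12$, and Stirling's formula gives
\begin{equation}\label{X}
|X(s,\chi)|\asymp(q\tau)^{1/2-\sigma}\qquad(\tfrac14\le\sigma\le\tfrac12\ \text{ or }\ \sigma=\tfrac32).
\end{equation}

Until the last paragraph of the proof we fix $U\ge2$ and a closed interval $I\subseteq[U-2,2U-2]$. Thus $|I|\le U$, and $U\le\tau\le2U$ for $t\in I$. Put
\[
Z=qU,\qquad\LL=\log Z,\qquad Y=Ze^{-\sqrt\LL},
\]
noting that $\LL\ge\log4$ and $Y>1$. For any character $\chi$ modulo $q$ let
\[
D(s,\chi)=\sum_{n\le Z}\frac{d(n)\chi(n)}{n^s}=A(s,\chi)+B(s,\chi),
\]
where $A$ contains the terms $n\le Y$ and $B$ the terms $Y<n\le Z$. For primitive $\chi$ we define
\begin{align*}
H(s,\chi)&=X(s,\chi)^{-1}\big(L(s,\chi)^2-D(s,\chi)\big)-X(s,\chi)D(1-s,\overline\chi),\\
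G(s,\chi)&=X(s,\chi)^{-2}D(s,\chi)^2+\big(D(s,\chi)+A(s,\chi)\big)B(1-s,\overline\chi).
\end{align*}

\begin{lemm}
On the line $\sigma=\frac12$ the function $H$ is real, and
\[
(|L|^2-H)^2=2|A|^2+2\Re G.
\]
\end{lemm}
\begin{proof}
Here $1-s=\overline s$ and $X^{-1}=\overline X$. The functional equation gives $X^{-1}L^2=|L|^2$, so that $|L|^2-H=2\Re(X^{-1}D)$. Hence $H$ is real, and
\[
(|L|^2-H)^2=2|D|^2+2\Re(X^{-2}D^2).
\]
It remains to note that $|D|^2=|A|^2+\Re\big((D+A)\overline B\big)$.
\end{proof}

The main term will come from $|A|^2$, and both $G$ and $H$ will contribute to the error. All three are treated with the following standard mean value estimates.

\begin{lemm}
Let $k$ be a positive integer, $J$ a bounded interval, and $N\ge1$. For any complex numbers $a_n$ we have
\begin{equation}\label{disc}
\sum_{\chi\,(\mathrm{mod}\ k)}\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\le(N+k)\sum_{n\le N}|a_n|^2
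\end{equation}
and
\begin{equation}\label{cont}
\sum_{\chi\,(\mathrm{mod}\ k)}\int_J\Big|\sum_{n\le N}\frac{a_n\chi(n)}{n^{it}}\Big|^2dt
=\sum_{\substack{n\le N\\(n,k)=1}}|a_n|^2\big(\varphi(k)|J|+O(\min\{N,n+k\})\big).
\end{equation}
In \eqref{cont} one may take $N=\infty$ if $\sum|a_n|$ and $\sum n|a_n|^2$ converge.
\end{lemm}
\begin{proof}
By orthogonality,
\[
\sum_{\chi\,(\mathrm{mod}\ k)}\Big|\sum_{n\le N}\frac{a_n\chi(n)}{n^{it}}\Big|^2
=\varphi(k)\sum_{\substack{b\,(\mathrm{mod}\ k)\\(b,k)=1}}\Big|\sum_{\substack{n\le N\\n\equiv b\,(\mathrm{mod}\ k)}}\frac{a_n}{n^{it}}\Big|^2.
\]
Each inner sum has at most $N/k+1$ terms, so Cauchy's inequality gives \eqref{disc}. The mean value theorem of Montgomery and Vaughan (Corollary 2 of \ct{MV}) states that a finite sum with real frequencies satisfies
\[
\int_J\Big|\sum_na_ne^{i\lambda_nt}\Big|^2dt=\sum_n|a_n|^2\big(|J|+O(\delta_n^{-1})\big),
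\]
provided that $|\lambda_m-\lambda_n|\ge\delta_n>0$ for all $m\ne n$. If $m,n\le N$ are distinct and congruent modulo $k$, then
\[
\Big|\log\frac mn\Big|\ge\frac{|m-n|}{\max\{m,n\}}\ge\max\Big\{\frac kN,\frac k{n+k}\Big\}.
\]
Applying the theorem to each residue class gives \eqref{cont}. For the final assertion, let $N\to\infty$.
\end{proof}

We shall use the elementary estimates
\begin{equation}\label{div}
\sum_{n\le x}d(n)^2\ll x(\log2x)^3,\qquad
\sum_{n\le x}\frac{d_4(n)}n=\frac{(\log x)^4}{24}+O\big((\log2x)^3\big),
\end{equation}
valid for $x\ge1$, where $d_4(n)$ is the coefficient of $n^{-s}$ in $\zeta(s)^4$. Our last lemma produces the constant $C(q)$.

\begin{lemm}
For $x\ge1$ and $q\ge2$ we have
\[
\sum_{\substack{n\le x\\(n,q)=1}}\frac{d(n)^2}n=\tfrac12C(q)(\log x)^4+O\big((\log2x)^3(\log\log3q)^5\big).
\]
\end{lemm}
\begin{proof}
A comparison of Euler products shows that
\[
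\sum_{(n,q)=1}\frac{d(n)^2}{n^s}=\zeta(s)^4\sum_{m\ge1}\frac{h(m)}{m^s},
\quad\text{where}\quad
\sum_{m\ge1}\frac{h(m)}{m^s}=\prod_{p\nmid q}(1-p^{-2s})\prod_{p|q}(1-p^{-s})^4.
\]
By \eqref{div}, the sum in the lemma is therefore
\[
\sum_{m\ge1}\frac{h(m)}m\sum_{n\le x/m}\frac{d_4(n)}n
=\sum_{m\ge1}\frac{h(m)}m\Big(\frac{(\log x)^4}{24}+O\big((\log2x)^3\log2m\big)\Big),
\]
the estimate for the inner sum being trivial when $m>x$. Now $\sum h(m)/m=12C(q)$. On evaluating the Euler product for $\sum|h(m)|m^{-s}$ and its derivative at $s=1$, we also find that
\[
\sum_{m\ge1}\frac{|h(m)|\log2m}m\ll\prod_{p|q}\Big(1+\frac1p\Big)^4\cdot\Big(1+\sum_{p|q}\frac{\log p}p\Big)\ll(\log\log3q)^5.
\]
In the last step we use Mertens' estimates for $p\le\log3q$. The larger prime factors of $q$ contribute at most $1$ to $\sum(\log p)/p$.
\end{proof}

\section{The main term}

For each character $\chi$ modulo $q$, put $F(\chi)=\int_I|A(\frac12+it,\chi)|^2dt$, and write the conductor of $\chi$ as $q/m(\chi)$. We shall prove that
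\begin{equation}\label{A}
\sumprim F(\chi)=\tfrac12C(q)\varphi^*(q)|I|\LL^4+O(Z\LL^{7/2})
\end{equation}
by sifting for the condition $m(\chi)=1$.

If $l|q$, the characters with $l|m(\chi)$ are exactly those induced by the characters modulo $q/l$. Apply \eqref{cont} with $k=q/l$ and $N=Y$, taking $a_n=d(n)/\sqrt n$ if $(n,q)=1$ and $a_n=0$ otherwise. This gives
\begin{equation}\label{Sl}
S_l:=\sum_{\chi:\ l|m(\chi)}F(\chi)=\big(\varphi(q/l)|I|+O(Y)\big)V,
\end{equation}
where, by Lemma 3 and the fact that $\log Y=\LL-\sqrt\LL$,
\begin{equation}\label{V}
V:=\sum_{\substack{n\le Y\\(n,q)=1}}\frac{d(n)^2}n=\tfrac12C(q)\LL^4+O(\LL^{7/2}).
\end{equation}

For a positive integer $r$, the sum $\sum_{l|m,\,\omega(l)\le r}\mu(l)$ equals $1$ if $m=1$, and $(-1)^r\binom{\omega(m)-1}r$ if $m>1$. Since $F\ge0$, it follows that
\[
\Sigma_r=\sum_{l|q,\ \omega(l)\le r}\mu(l)S_l
\]
is an upper bound for $\sum^*F(\chi)$ when $r$ is even, and a lower bound when $r$ is odd. Take $r$ of either parity with $5\log\LL\le r\le5\log\LL+2$, and insert \eqref{Sl}. As $\omega(q)+1\le3\LL$, the number of square-free $l$ which occur is at most
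\[
(\omega(q)+1)^r\le(3\LL)^{5\log\LL+2}\ll e^{\sqrt\LL}/\LL.
\]
The terms $O(Y)$ thus add up to $O(Z/\LL)$. The complete sum $\sum_{l|q}\mu(l)\varphi(q/l)$ equals $\varphi^*(q)$, and its terms with $\omega(l)>r$ have total size at most
\[
q\sum_{l|q}\frac{\mu(l)^22^{\omega(l)-r}}l=\frac q{2^r}\prod_{p|q}\Big(1+\frac2p\Big)
\le\frac q{\LL^3}\prod_{j=2}^{\omega(q)+1}\frac{j+2}j\ll\frac q\LL.
\]
Hence $\Sigma_r=\big(\varphi^*(q)|I|+O(Z/\LL)\big)V$ for both parities of $r$, and \eqref{A} follows from \eqref{V}.

\section{The error terms}

We estimate $H$ by moving to the right, and $G$ by moving to the left. For $H$ we introduce the entire function
\[
W(s)=\frac{s(1-s)}{U^2}\exp\Big(-\frac{s(1-s)}{U^2}\Big).
\]
On the critical line $s(1-s)=\frac14+t^2$, so that $W$ is real there, and $W(\frac12+it)\gg1$ for $t\in I$. The zero of $W$ at $s=1$ cancels the possible pole of $X$. Thus $K(s)=W(s)H(s,\chi)$ is holomorphic for $\frac12\le\sigma\le\frac32$, and decays rapidly in this strip as $|t|\to\infty$. By Lemma 1 we have $K(\frac12+it)^2\ge0$. Cauchy's theorem now gives
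\begin{equation}\label{key}
\int_IH(\tfrac12+it,\chi)^2dt\ll\int_{-\infty}^\infty K(\tfrac12+it)^2dt
=\int_{-\infty}^\infty K(\tfrac32+it)^2dt.
\end{equation}

On $\sigma=\frac32$ we have $W\ll(\tau/U)^2e^{-t^2/U^2}$, and $|X|^{-1}\asymp Z\tau/U$ by \eqref{X}. Since $\tau/U\le1+|t|/U$, we deduce that $WX^{-1}\ll Ze^{-|t|/U}$ and $WX\ll Z^{-1}e^{-|t|/U}$. The series for $L^2$ converges absolutely on this line, whence
\[
|K(\tfrac32+it)|^2\ll e^{-2|t|/U}\bigg(Z^2\Big|\sum_{n>Z}\frac{d(n)\chi(n)}{n^{3/2+it}}\Big|^2
+Z^{-2}\Big|\sum_{n\le Z}\frac{d(n)\chi(n)}{n^{-1/2+it}}\Big|^2\bigg).
\]
We sum the right side over all characters modulo $q$, and apply \eqref{cont} on each interval $[jU,(j+1)U]$ with $j\in\mathbb Z$. The exponential factor makes the sum over $j$ converge, and so \eqref{key} and \eqref{div} yield
\begin{equation}\label{H}
\sumprim\int_IH(\tfrac12+it,\chi)^2dt\ll Z^2\sum_{n>Z}\frac{d(n)^2}{n^2}+\sum_{n\le Z}d(n)^2\ll Z\LL^3.
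\end{equation}

Next let $\Delta=1/(4\sqrt\LL)$, and consider the rectangle of points $s=\frac12-\delta+it$ with $0\le\delta\le\Delta$ and $t\in I$. Here $G$ is holomorphic, and $X^{-1}\ll Z^{-\delta}$ by \eqref{X}. It follows that
\[
G(s,\chi)\ll|Z^{-\delta}D(s,\chi)|^2+|Z^{-\delta}A(s,\chi)|^2+|Z^{\delta}B(\tfrac12+\delta+it,\chi)|^2.
\]
Each term on the right has the form $|\sum_{n\le Z}a_n\chi(n)n^{-it}|^2$, where $a_n$ is independent of $\chi$ and $t$, and
\[
a_n\ll\frac{d(n)}{\sqrt n}\Big(\frac nZ\Big)^{\delta}.
\]
For the third term this holds because $(Z/n)^{2\delta}\le e^{1/2}$ when $Y<n\le Z$. Using \eqref{div} on the ranges $2^{-j-1}Z<n\le2^{-j}Z$, we obtain
\[
\sum_{n\le Z}|a_n|^2\ll\LL^3\sum_{0\le j\le2\LL}4^{-j\delta}.
\]
This is always $O(\LL^4)$, and it is $O(\LL^3/\Delta)$ when $\delta=\Delta$.

We now replace the right side of the rectangle by the other three sides, and sum over $\chi$. Applying \eqref{cont} on the left side, and \eqref{disc} at each point of the two horizontal sides, we conclude that
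\begin{equation}\label{G}
\sumprim\Big|\int_IG(\tfrac12+it,\chi)\,dt\Big|\ll\frac{Z\LL^3}\Delta+\Delta Z\LL^4\ll Z\LL^{7/2}.
\end{equation}

\section{Deduction of Theorem 1}

On the critical line write $|L|^2=R+H$. Lemma 1, together with \eqref{A} and \eqref{G}, shows that
\[
\sumprim\int_IR^2\,dt=C(q)\varphi^*(q)|I|\LL^4+O(Z\LL^{7/2}),
\]
and in particular that this is $O(Z\LL^4)$. By \eqref{H} and Cauchy's inequality, the remaining terms in $|L|^4=R^2+2RH+H^2$ contribute $O(Z\LL^{7/2})$. Thus
\begin{equation}\label{I}
\sumprim\int_I|L(\tfrac12+it,\chi)|^4dt=C(q)\varphi^*(q)|I|(\log qU)^4+O\big(qU(\log qU)^{7/2}\big).
\end{equation}

Finally, let $U$ run over the powers of two with $2\le U\le T+2$, and take $I=[U-2,2U-2]\cap[0,T]$. These intervals cover $[0,T]$ and meet only at their endpoints. Since $U\le2T$ we have
\[
(\log qU)^4=(\log qT)^4+O\Big((\log qT)^3\log\frac{4T}U\Big)
\qquad\text{and}\qquad\sum_UU\log\frac{4T}U\ll T.
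\]
Theorem 1 therefore follows on summing \eqref{I} over $U$. \qed

\end{document}
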